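\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage{tikz-cd}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\mathfrak p}
\newcommand{\et}{\textit{\'et}}
\newcommand{\na}{\mathrm{na}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cM}{{\mathscr M}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cS}{{\mathscr S}}
\newcommand{\cU}{{\mathscr U}}
\newcommand{\cV}{{\mathscr V}}
\newcommand{\cW}{{\mathscr W}}
\newcommand{\cX}{{\mathscr X}}
\newcommand{\cY}{{\mathscr Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Frac}{Frac}
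\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Tame proper base change for adic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cX \to \cS$ be a proper morphism of adic spaces.
We show that the derived pushforward of any torsion sheaf on the tame site of~$\cX$ commutes with base change along a morphism $\cS' \to \cS$ that is surjective on wild inertia groups, and that this condition on $\cS' \to \cS$ cannot be weakened.
There is no assumption on the characteristic, and the spaces may be discretely ringed, analytic, or neither.
This extends a theorem of H\"ubner about $p$-torsion sheaves and locally closed immersions of discretely ringed spaces.
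\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let
\begin{equation} \label{square}
 \begin{tikzcd}
  \cX' \ar[r,"g'"] \ar[d,"f'"'] & \cX \ar[d,"f"] \\
  \cS' \ar[r,"g"']              & \cS
 \end{tikzcd}
\end{equation}
be a cartesian square of adic or pseudoadic spaces in which~$f$ is proper (our conventions are fixed in Section~\ref{sect_setup}).
Given a torsion sheaf~$\cF$ on the \'etale or the tame site of~$\cX$, one would like to know when the base change morphism
\begin{equation} \label{bc}
 g^*Rf_*\cF \longrightarrow Rf'_*g'^*\cF
\end{equation}
is an isomorphism.
The \'etale topology of analytic spaces is treated in \cite{Hu96}, \S~4.4, and a version for $\cO^+/\varpi$-modules is \cite{Mann22}, Theorem~1.2.4.

For the tame site, which was introduced in \cite{HueAd}, the best result known to us is due to H\"ubner (\cite{Hue25}, Theorem~1.1).
It says that~\eqref{bc} is an isomorphism under three restrictions: the spaces are discretely ringed, $\cF$ is $p$-torsion for the specialization characteristic $p>0$ of~$\cS$, and~$g$ is a locally closed immersion.
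H\"ubner also observes that some condition on~$g$ is needed, since a wild extension of the base field can absorb the wild ramification of~$f$, and leaves open what the right condition is.

We remove the first two restrictions and replace the third one by a necessary and sufficient condition.
Write~$P_s$ for the wild inertia group of the valued residue field~$k(s)$ of a point~$s$.

\begin{theorem} \label{main}
 Let $g \colon \cS' \to \cS$ be a morphism of pseudoadic spaces, let $s' \in \cS'$, and put $s = g(s')$.
 \begin{enumerate}[\rm (i)]
  \item If $P_{s'} \to P_s$ is surjective, then for every square~\eqref{square} with~$f$ proper and every torsion sheaf~$\cF$ on the tame site~$\cX_t$, the morphism~\eqref{bc} is an isomorphism on the stalks at~$s'$.
  \item If $P_{s'} \to P_s$ is not surjective, then over any affinoid neighborhood of~$s$ there is a finite morphism~$f$ for which this fails in degree zero, with $\cF = \Z/\ell$ for any prime~$\ell$.
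 \end{enumerate}
\end{theorem}

So tame proper base change holds along~$g$, locally on~$\cS$, if and only if~$g$ is surjective on all wild inertia groups.
Immersions and tame morphisms have this property.
So does \emph{every} morphism to $\Spa(K,K^+)$ if~$K$ is algebraically closed or trivially valued.

For an arbitrary~$g$ we can say exactly what the base change morphism is.
Let $K \subseteq K'$ be the maximal tame extensions of $k(s) \subseteq k(s')$, completed if the point in question is analytic.
Let~$K_1$ be the separable closure of~$K$ in~$K'$, completed if~$s$ is analytic.
We denote by~$\bar{s}$ and~$s_1$ the closed points of $\Spa(K,K^+)$ and $\Spa(K_1,K_1^+)$, viewed as pseudoadic spaces.

\begin{theorem} \label{formula}
 For every square~\eqref{square} with~$f$ proper and every torsion sheaf~$\cF$ on~$\cX_t$, the stalk of~\eqref{bc} at~$s'$ is the pullback morphism
 \[
  R\Gamma((\cX \times_\cS \bar{s})_t,\cF) \longrightarrow R\Gamma((\cX \times_\cS s_1)_t,\cF).
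 \]
\end{theorem}

In other words, tame cohomology only sees the algebraic part of $K'/K$.
The same method settles the \'etale case for non-analytic spaces, a problem pointed out in \cite{Hue25}, Remark~7.9.

\begin{theorem} \label{etale}
 Consider a square~\eqref{square} with~$f$ proper and a torsion sheaf~$\cF$ on~$\cX_\et$.
 Then~\eqref{bc} is an isomorphism if the torsion of~$\cF$ is prime to the specialization characteristics of~$\cS$, or if~$g$ is a locally closed immersion.
\end{theorem}

The proof has two parts.
First, the stalks of $Rf_*\cF$ are the cohomology groups of the geometric fibers.
For discretely ringed spaces we show this in Section~\ref{sect_RZ}.
The idea is that of \cite{Hue25}: one applies proper base change for schemes to all modifications and uses Temkin's description of their limit (see also \cite{MRS26} for an algebraic variant of the tame site).

Second, the cohomology of a geometric fiber does not change when we pass from~$K_1$ to~$K'$.
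This part does not occur for immersions.
Away from the specialization characteristic~$p$ it comes down to known properties of nearby cycles.
For $p$-torsion sheaves it is the main point of this article.
We allow the fiber to be arbitrary and build up the \emph{field extension} in steps of transcendence degree one.
This leads to a local acyclicity statement for a tensor product of two valuation rings (Section~\ref{sect_acyclic}), for which semistable reduction of curves takes the place of resolution of singularities.
Semistable reduction requires a wild extension of the base field, and tame cohomology does not satisfy descent along such an extension.
However, its Galois group is a $p$-group, and we can come back down by an argument from Smith theory.
The resulting invariance theorem is proved in Section~\ref{sect_field}.
It shows in particular that the tame cohomology of $\Spa(X,k)$, for any variety~$X$ over a separably closed field~$k$ and any torsion sheaf, is invariant under separably closed extensions of~$k$.

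In Section~\ref{sect_topology} we transfer both parts to general adic spaces by forgetting the topology of a Huber ring, in the spirit of the comparison theorems in \cite{Hu96}, Chapter~3.
The three theorems are deduced in Section~\ref{sect_bc}.

\section{Setup and notation} \label{sect_setup}

We follow the conventions of \cite{HueAd}.
Thus an adic space is locally of the form $\Spa(A,A^+)$, where~$A$ is discrete, or~$\hat{A}$ is a strongly noetherian Tate ring, or~$\hat{A}$ is finitely generated over a noetherian ring of definition.
A pseudoadic space $\cX = (\underline{\cX},|\cX|)$ consists of an adic space and a convex, locally proconstructible subset (\cite{Hu96}, \S~1.10).

A morphism of adic spaces is \emph{proper} if it is of ${}^+$weakly finite type, separated, and universally closed.
For a morphism of schemes $S \to S^+$, the proper adic spaces over $\Spa(S,S^+)$ are exactly the spaces $\Spa(X,S^+)$ with~$X$ proper over~$S$ (\cite{Hue25}, Proposition~6.5).
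We call a morphism $f \colon \cX \to \cS$ of pseudoadic spaces \emph{proper} if, locally on~$\cS$, the space~$\underline{\cX}$ is open in a proper adic space~$\overline{\cX}$ over~$\underline{\cS}$ and $|\cX|$ is closed in the preimage of~$|\cS|$ in~$\overline{\cX}$.
The proper morphisms treated in \cite{Hue25} are of this form (see Proposition~6.7 there, whose proof also applies over a pseudoadic base).
In the square~\eqref{square} it is understood that~$g$ is adic or that~$\overline{\cX}$ is of finite type over~$\underline{\cS}$.
These are the conditions under which the fiber product is constructed in \cite{Hu96}, Proposition~1.2.2.
One of them always holds if~$\cS$ is analytic or discretely ringed.

A point~$x$ has a residue field~$k(x)$ with valuation ring~$k(x)^+$, value group~$\Gamma_x$, and specialization field~$k(x)^\succ$, the residue field of~$k(x)^+$.
After extending the valuation to a separable closure, we have the inertia group~$I_x$ and the wild inertia group $P_x \subseteq I_x$.
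If~$k(x)^\succ$ has characteristic $p>0$, then~$P_x$ is a pro-$p$-group and~$I_x/P_x$ has order prime to~$p$.
Otherwise~$P_x$ is trivial.
These groups do not change if~$k(x)$ is replaced by its completion or by a dense subfield.

The letter~$\tau$ stands for the \'etale or the tame topology, and we put $I_x^\et = I_x$ and $I_x^t = I_x/P_x$.
A valued field is \emph{$\tau$-closed} if it is separably closed ($\tau = \et$), respectively henselian without nontrivial tame extensions ($\tau = t$).
For a point $s \in \cS$ let~$(K,K^+)$ be the $\tau$-closure of~$k(s)$, completed if~$s$ is analytic and discrete otherwise.
For $\tau = t$ its absolute Galois group~$G_K$ is~$P_s$.
The \emph{geometric point}~$\bar{s}$ is the closed point of $\Spa(K,K^+)$, viewed as a pseudoadic space, and $\cX_{\bar{s}} = \cX \times_\cS \bar{s}$.

Cohomology of qcqs spaces commutes with filtered colimits.
By d\'evissage it is therefore enough to prove our theorems for sheaves of $\Lambda$-modules, where
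\[
 \Lambda = \Z/\ell
\]
for a prime~$\ell$.
From now on all sheaves are of this kind and all complexes are bounded below.
We form cones in derived $\infty$-categories, so that they are functorial, and often omit pullbacks from the notation.
Sheaves on a closed subset are identified with their extensions by zero.

Besides the openness of the tame locus of an \'etale morphism (\cite{HueAd}, \S~4), we use the following standard facts.

\begin{enumerate}[(F1)]
 \item \emph{Limits} (\cite{Hu96}, \S~2.4, \cite{HueAd}, \S~5).
 Let $\cX \sim \lim \cX_i$ be a cofiltered limit of qcqs spaces with adic transition maps.
 For a compatible system of sheaves~$\cF_i$ on~$\cX_{i,\tau}$ we have $\colim H^n(\cX_i,\cF_i) = H^n(\cX,\colim \cF_i|_\cX)$, and every sheaf on~$\cX_\tau$ is such a colimit.
 This applies to $\Spa(\lim X_i,\lim Y_i)$ for qcqs schemes with affine transition maps.

 \item \emph{Stalks} (\cite{Hu96}, \S\S~2.5, 2.6, \cite{HueAd}, \S~6).
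 The geometric points form a conservative family.
 For~$f$ proper, $(Rf_*\cF)_{\bar{s}}$ is the cohomology of the base change of~$\cX$ to the limit of the $\tau$-neighborhoods of~$\bar{s}$.
 At an analytic point of an adic space this limit is $\Spa(K,K^+)$.
 At a point of a discretely ringed adic space it is $\Spa(R,R^+)$ for a strongly henselian pair with residue field $(K,K^+)$.
 Here \emph{strongly henselian} means that~$R$ is local and that~$R^+$ is strictly henselian and is the preimage of a valuation ring of the residue field of~$R$.

 \item \emph{Galois cohomology.}
 Let~$\cX$ be the adic spectrum of a strongly henselian pair, either discrete or a complete analytic field, with closed point~$x$.
 Every $\tau$-covering of~$\cX$ is refined by a finite Galois $\tau$-covering, so that $H^n(\cX_\tau,\cF) = H^n(I_x^\tau,\cF_{\bar{x}})$.
 By~(F2), the morphism $\nu \colon \cX_\et \to \cX_t$ of any discretely ringed or analytic space thus satisfies
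 \[
  (R^n\nu_*\cG)_{\bar{x}} = H^n(P_x,\cG_{\bar{x}}).
 \]
 In particular, $\nu^*$ identifies tame sheaves with those \'etale sheaves on whose stalks the groups~$P_x$ act trivially.

 \item \emph{Topological invariance.}
 The following morphisms induce equivalences of $\tau$-topoi: locally closed immersions of pseudoadic spaces that are homeomorphisms (\cite{Hue25}, Lemma~7.4); purely inseparable extensions of the base field of a discretely ringed space (\cite{HueAd}, \S~7); morphisms of analytic pseudoadic spaces that are homeomorphisms and preserve the completed residue fields (\cite{Hu96}, Proposition~2.3.7, together with~(F3) for $\tau = t$).
\end{enumerate}

For a morphism of schemes $u \colon X \to Y$ we denote by $\varphi \colon \Spa(X,Y) \to Y$ the map sending a valuation to its center.
It underlies a morphism of sites $\varphi \colon \Spa(X,Y)_\tau \to Y_\et$, given by $U \mapsto \Spa(X \times_Y U,U)$ (\cite{Hue25}, Lemma~5.2).
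Taking support schemes defines a morphism of sites $\sigma \colon X_\et \to \Spa(X,Y)_\et$ with $\varphi\sigma = u$.
The support of an \'etale localization is a strictly henselian scheme, whence $R\sigma_*\Lambda = \Lambda$.
For the \'etale topology we therefore have natural isomorphisms
\begin{equation} \label{support}
 H^n(\Spa(X,Y)_\et,\Lambda) \cong H^n(X_\et,\Lambda), \qquad R\varphi_*\Lambda \cong Ru_*\Lambda
\end{equation}
(compare \cite{HueAd}, \S~8).

\section{Cohomology and Riemann-Zariski points} \label{sect_RZ}

Let $X \to Y$ be a separated morphism of qcqs schemes and $\cX = \Spa(X,Y)$.
An \emph{$X$-modification} of~$Y$ is a factorization $X \to Y_i \to Y$ into a schematically dominant and a proper morphism.
The $X$-modifications form a cofiltered system, and $\cX = \Spa(X,Y_i)$ has a center map~$\varphi_i$ to each of them.

A point $x \in \cX$ is a \emph{Riemann-Zariski point} if it has no nontrivial horizontal specialization.
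This means that $V = k(x)$ is the only ring between~$k(x)^+$ and~$k(x)$ for which $\Spec k(x) \to X$ extends to a $Y$-morphism $\Spec V \to X$.
By \cite{Tem11}, Proposition~2.2.1 and Corollary~3.4.7, the center maps induce a homeomorphism from the subspace of Riemann-Zariski points onto $\lim Y_i$, and for such a point~$x$ with centers~$y_i$ we have
\begin{equation} \label{temkin}
 \cO^+_{\cX,x} = \colim_i \cO_{Y_i,y_i}.
\end{equation}

Let $(Z_i)$ be a cofiltered system of qcqs schemes with a compatible system of \'etale sheaves~$\cG_i$.
By a \emph{limit stalk} of~$(\cG_i)$ we mean a group $\colim_i (\cG_i)_{\bar{z}_i}$, where $\bar{z}_i \colon \Spec \Omega \to Z_i$ is a compatible family of geometric points.

\begin{lemma} \label{limit_stalks}
 If all limit stalks of~$(\cG_i)$ vanish, then $\colim_i H^a(Z_i,\cG_i) = 0$ for all~$a$.
 Hence a morphism of systems that is bijective on limit stalks is bijective on these colimits.
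\end{lemma}

\begin{proof}
 A class in $H^a(Z_i,\cG_i)$ comes from a subsheaf generated by finitely many sections $\gamma \in \cG_i(U)$ with~$U$ affine and \'etale over~$Z_i$.
 It suffices to show that such a~$\gamma$ maps to zero in $\cG_j(U \times_{Z_i} Z_j)$ for some~$j$.
 If not, the supports of its images form a cofiltered system of nonempty spectral spaces and spectral maps.
 The limit of this system is nonempty, and any of its points yields a nonzero limit stalk.
 For the second assertion apply the first one to the kernels and cokernels.
\end{proof}

\begin{proposition} \label{spectral_sequence}
 Let $Z \to Y$ be a morphism from a qcqs scheme and put $Z_i = Z \times_Y Y_i$.
 For every sheaf~$\cF$ on~$\cX_\tau$ there is a spectral sequence
 \[
  E_2^{ab} = \colim_i H^a(Z_i,R^b\varphi_{i*}\cF) \Longrightarrow H^{a+b}(Z,R\varphi_*\cF).
 \]
 Every limit stalk of the system $(R^b\varphi_{i*}\cF|_{Z_i})$ has the form $H^b(I_x^\tau,\cF_{\bar{x}})$ for a Riemann-Zariski point~$x$ whose center lies in the image of~$Z$.
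\end{proposition}

\begin{proof}
 Proper base change for $Y_i \to Y$ gives compatible isomorphisms $R\Gamma(Z,R\varphi_*\cF) \cong R\Gamma(Z_i,R\varphi_{i*}\cF)$.
 We take the colimit of the hypercohomology spectral sequences.

 A compatible family of geometric points of the~$Z_i$ lies over points $y_i \in Y_i$, which are the centers of a Riemann-Zariski point~$x$.
 The schemes $X \times_{Y_i} \Spec \cO_{Y_i,y_i}$ are pro-open in~$X$, with affine transition maps.
 A point $w \in X$ lies in all of them if and only if its image in each~$Y_i$ specializes to~$y_i$.
 By Temkin's homeomorphism this says that the trivial valuation at~$w$ specializes to~$x$, that is, that~$w$ specializes to $\supp x$.
 So the limit of these schemes is $\Spec \cO_{\cX,x}$.
 By~\eqref{temkin} and~(F1) the limit stalk is $H^b(\Spa(B,B^+),\cF)$, where~$B^+$ is the strict henselization of~$\cO^+_{\cX,x}$ and $B = \cO_{\cX,x} \otimes_{\cO^+_{\cX,x}} B^+$.
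 This pair is strongly henselian and its residue field is the strict henselization of~$k(x)$.
 We conclude by~(F3).
\end{proof}

\begin{corollary} \label{RZ_vanishing}
 Let~$y$ be a point of~$Y$.
 \begin{enumerate}[\rm (i)]
  \item If a complex~$\cF$ on~$\cX_\tau$ has zero stalks at all Riemann-Zariski points with center~$y$, then $(R\varphi_*\cF)_{\bar{y}} = 0$.
  \item For a closed subset $Z \subseteq Y$ we have $R\Gamma(\varphi^{-1}(Z),\cF) = R\Gamma(Z,R\varphi_*\cF)$.
  In particular, if~$Y$ is strictly henselian, then~$\cX$ has the same cohomology as the preimage of the closed point.
  \item Suppose that $\trdeg(k(x)^\succ/k(y)) \le d$ and $\cd_\ell I_x^\tau \le e$ for all $x \in \cX$ with center~$y$.
  Then $(R^n\varphi_*\cF)_{\bar{y}} = 0$ for every sheaf~$\cF$ and $n > 2d+e$.
  If $\tau = t$ and~$k(y)$ has characteristic~$\ell$, this holds for $n > d$.
 \end{enumerate}
\end{corollary}

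\begin{proof}
 For~(i) apply Proposition~\ref{spectral_sequence} with $Z = \bar{y}$ to the cohomology sheaves of~$\cF$ and use Lemma~\ref{limit_stalks}.
 For~(ii) apply~(i) to the kernel of $\cF \to \cF|_{\varphi^{-1}(Z)}$ at the points of~$Z$.

 In~(iii) we take $Z = \bar{y}$ again.
 Since $X \to Y_i$ is quasicompact and dominant, every point of~$Y_i$ is the center of a point of~$\cX$.
 Hence $\dim Z_i \le d$.
 So~$Z_i$ has $\ell$-cohomological dimension at most~$2d$, and at most~$d$ in characteristic~$\ell$ (\cite{SGA4}, X~4.3 and~5.2).
 In the latter case $\cd_\ell I_x^t = 0$.
 Now use the spectral sequence.
\end{proof}

\begin{proposition} \label{henselian}
 Let $(R,R^+)$ be a discrete Huber pair and $J \subseteq R^+$ an ideal of~$R$ such that~$R^+$ is henselian along~$J$.
 Let~$X$ be a proper $R$-scheme and~$\cF$ a sheaf on $\Spa(X,R^+)_\tau$ whose stalks vanish at all points with support above~$V(J)$.
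 Then $R\Gamma(\Spa(X,R^+),\cF) = 0$.
\end{proposition}

\begin{proof}
 By the theorem of Gabber and Huber (\cite{Gab94}, \cite{Hu93}), a torsion sheaf has the same \'etale cohomology on $\Spec R^+$ as on $\Spec R^+/J$.
 In view of Corollary~\ref{RZ_vanishing}~(i), we have to show that~$J$ maps to zero in~$k(x)$ for every Riemann-Zariski point~$x$ with center in~$V(J)$.
 Let $V \subseteq k(x)$ be the valuation ring generated by~$k(x)^+$ and the image of~$R$.
 As~$X$ is proper over~$R$, the morphism $\Spec k(x) \to X$ extends to $\Spec V$.
 Hence $V = k(x)$.
 Since~$J$ is an ideal of~$R$, the ideal $JV = Jk(x)^+$ of this field lies in the maximal ideal of~$k(x)^+$.
 So it is zero.
\end{proof}

\begin{corollary} \label{fiber_discrete}
 Let $f \colon \cX \to \cS$ be a proper morphism of discretely ringed adic spaces.
 Then $(Rf_*\cF)_{\bar{s}} = R\Gamma(\cX_{\bar{s}},\cF)$ for every sheaf~$\cF$ on~$\cX_\tau$ and every $s \in \cS$.
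\end{corollary}

\begin{proof}
 By~(F2) the stalk is $R\Gamma(\Spa(X,R^+),\cF)$ with $(R,R^+)$ strongly henselian and~$X$ proper over~$R$.
 Proposition~\ref{henselian} for the maximal ideal of~$R$ and~(F4) identify it with $R\Gamma(\Spa(X_K,K^+),\cF)$.
 Now apply Corollary~\ref{RZ_vanishing}~(ii) with $Y = \Spec K^+$.
\end{proof}

\section{Tensor products of valuation rings} \label{sect_acyclic}

In this section $\tau = t$ and $\Lambda = \F_p$.
We call a space \emph{acyclic} if its tame cohomology with coefficients in~$\F_p$ is~$\F_p$ in degree zero and vanishes in positive degrees.
We start with the local cohomology of a semistable curve.

\begin{lemma} \label{semistable}
 Let~$V^+$ be a strictly henselian valuation ring of residue characteristic~$p$ and~$M$ a semistable curve over~$V^+$ with smooth generic fiber.
 Let~$N$ be the strict henselization of~$M$ at a point of the closed fiber and $N' \ne 0$ a localization of~$N$.
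 Then
 \[
  H^0(\Spa(N',N)_t,\F_p) = \F_p, \qquad H^1(\Spa(N',N)_t,\F_p) = 0.
 \]
\end{lemma}

\begin{proof}
 Put $L = \Frac V^+$.
 By the local structure of semistable curves (\cite{stacks}, Tag~0CBY), $N$ is also a strict local ring of a conic
 \[
  Q = \{uv = aw^2\} \subseteq \PP^2_{V^+}, \qquad 0 \ne a \in V^+,
 \]
 at a point of its closed fiber~$Q_0$; at a smooth point we can take $a = 1$.
 The charts $u \ne 0$ and $v \ne 0$ are affine lines over~$V^+$ and contain the generic points of~$Q_0$.
 So the local rings at these points are Gauss valuation rings.
 The ring $V^+[u,v]/(uv-a)$ of the third chart is their intersection with $L[u^{\pm 1}]$.
 Hence~$Q$ is normal, and~$N$ and~$N'$ are normal domains.

 By~\eqref{support} this settles degree zero and gives injections
 \[
  H^1(\Spa(N',N)_t,\F_p) \hookrightarrow H^1(\Spec N',\F_p) \hookrightarrow H^1(\Spec \Frac N,\F_p).
 \]
 Their composition factors through $H^1(\Spa(\Frac N,N)_t,\F_p)$.
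 This group is a stalk of $R^1\varphi_*\F_p$ for
 \[
  \varphi \colon \Spa(\eta,V^+) = \Spa(\eta,Q) \longrightarrow Q,
 \]
 where~$\eta$ is the generic point of $Q_L \cong \PP^1_L$.
 It remains to show that $R^1\varphi_*\F_p$ vanishes on~$Q_0$.

 We first claim that $H^1(\Spa(\eta,V^+)_t,\F_p) = 0$.
 By~(F3) and~\eqref{support}, a class is a character~$\chi$ of the absolute Galois group of~$\eta$ that vanishes on all~$P_x$.
 It then vanishes on~$I_x$ whenever~$k(x)^+$ dominates~$V^+$.
 Let~$z$ be a closed point of~$\PP^1_L$ and let~$x$ be the composite of $\mathrm{ord}_z$ with the valuation of~$k(z)$ extending that of~$L$.
 Then~$I_x$ contains the inertia group of~$\mathrm{ord}_z$.
 So~$\chi$ is unramified on~$\PP^1_L$ and factors through $\pi_1(\PP^1_L) = G_L$.
 For a rational point~$z$, the group~$I_x$ surjects onto the inertia group of~$L$, which is all of~$G_L$.
 Thus $\chi = 0$.

 The Leray spectral sequence and proper base change for~$Q$ give an exact sequence
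 \[
  H^1(\Spa(\eta,V^+)_t,\F_p) \longrightarrow H^0(Q_0,R^1\varphi_*\F_p) \longrightarrow H^2(Q_0,\varphi_*\F_p).
 \]
 The last group vanishes because $\cd_p Q_0 \le 1$, so the middle one vanishes as well.
 At the generic points of~$Q_0$ the local rings of~$Q$ are valuation rings, and the stalks of $R^1\varphi_*\F_p$ are zero by~(F3).
 Therefore $R^1\varphi_*\F_p|_{Q_0}$ is a direct sum of skyscraper sheaves on a curve over a separably closed field.
 Having no nonzero global sections, it is zero.
\end{proof}

The next lemma adapts a classical argument of Smith theory (\cite{Smi38}): a group of order~$p$ cannot act freely on an $\F_p$-acyclic space of finite dimension.
Tameness plays the role of freeness.

\begin{lemma} \label{smith}
 Let $\cN \to \cM$ be a finite \'etale $\Z/p$-torsor of discretely ringed adic spaces, not assumed to be tame.
 If~$\cN$ is acyclic and $H^n(\cM_t,\F_p) = 0$ for $n \ge 2$, then~$\cM$ is acyclic.
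\end{lemma}

\begin{proof}
 The space~$\cM$ is connected because~$\cN$ is.
 Suppose that~$\alpha$ is a nonzero class in $H^1(\cM_t,\F_p) \subseteq H^1(\cM_\et,\F_p)$.
 It vanishes on the connected space~$\cN$, so the class of the torsor is a multiple of~$\alpha$.
 Hence the torsor is split by a tame covering and is itself tame.
 We may then form its Hochschild-Serre spectral sequence in~$\cM_t$.
 As~$\cN$ is acyclic, it gives $H^2(\cM_t,\F_p) = H^2(\Z/p,\F_p) \ne 0$, a contradiction.
\end{proof}

Let $A^+ \to A$ be a ring homomorphism and $y \colon A^+ \to \Omega$ a homomorphism to an algebraically closed field.
With~$N$ the strict henselization of~$A^+$ at~$y$, we put
\[
 \cM(A,A^+) = \Spa(A \otimes_{A^+} N,N).
\]
Its cohomology is the stalk at~$y$ of $R\varphi_*\F_p$ for $\varphi \colon \Spa(A,A^+) \to \Spec A^+$, and it commutes with filtered colimits of pairs by~(F1).
Suppose that $A^+ \to A$ factors through an integral $A^+$-algebra~$A_1^+$ to which~$y$ extends uniquely.
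Then $N \otimes_{A^+} A_1^+$ is local and integral over~$N$, hence it is the strict henselization of~$A_1^+$.
It follows that
\begin{equation} \label{integral}
 \cM(A,A^+) = \cM(A,A_1^+).
\end{equation}
Note that the residue map of a strictly henselian valuation ring to~$\Omega$ extends uniquely to the integral closure in any algebraic extension of the fraction field.

\begin{proposition} \label{local_acyclicity}
 Let $(K,K^+) \subseteq (K',K'^+)$ be an extension of perfect, tamely closed valued fields of specialization characteristic~$p$.
 Assume that~$K$ is algebraically closed in~$K'$ and $\trdeg(K'/K) \le 1$.
 Let~$V^+$ be a valuation ring dominating~$K^+$ and~$V$ a subring of $\Frac V^+$ containing~$V^+$ and~$K$.
 Then for every $y \colon V^+ \otimes_{K^+} K'^+ \to \Omega$ that vanishes on the maximal ideals of~$V^+$ and~$K'^+$, the space
 \[
  \cM(V \otimes_K K',V^+ \otimes_{K^+} K'^+)
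 \]
 is acyclic.
\end{proposition}

\begin{proof}
 The space does not change if we pass to the strict henselization of~$V^+$ at~$y$.
 So let~$V^+$ be strictly henselian, with fraction field~$L$.
 If $K' = K$, the space is $\Spa(V,V^+)$, which is acyclic by~(F3).
 Assume from now on that $\trdeg(K'/K) = 1$.

 \emph{Step 1: reductions.}
 Let~$K_0$ be the algebraic closure of~$K$ in~$L$; it is contained in~$V$.
 As $K'/K$ is regular, $K'_0 = K_0 \otimes_K K'$ is a field, and $K'_0/K_0$ satisfies the same hypotheses as $K'/K$.
 We have $V \otimes_K K' = V \otimes_{K_0} K'_0$, and~\eqref{integral} applies to $V^+ \otimes_{K^+} K'^+ \to V^+ \otimes_{K_0^+} K_0'^+$.
 We may thus assume that~$K$ is algebraically closed in~$L$, too.

 The pair $(K',K'^+)$ is the filtered union of the pairs $(E,B)$, where $E \subseteq K'$ is a function field in one variable over~$K$ and $B \subseteq E \cap K'^+$ is a finitely generated $K^+$-algebra.
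 It suffices to find for each $(E,B)$ a ring $B \subseteq R \subseteq E \cap K'^+$ such that
 \[
  \cM = \cM(V \otimes_K E,V^+ \otimes_{K^+} R)
 \]
 is acyclic, since every cohomology class then comes from an acyclic space.

 \emph{Step 2: construction of~$R$.}
 The field~$E$ is the function field of a smooth, projective, geometrically connected curve~$C$ over~$K$.
 Choose a flat projective $K^+$-model~$M$ of~$C$ on which the members of a finite set of generators of~$B$ define morphisms to~$\PP^1$.
 Being flat and of finite type over a valuation ring, it is finitely presented.
 By the stable modification theorem (\cite{Tem10}, Theorem~1.5 and Corollary~1.3), there is a finite Galois extension $K_1/K$ such that $M \otimes_{K^+} K_1^+$ has a stable modification~$M_1$.
 This is a proper semistable curve with generic fiber~$C_{K_1}$, and it is unique up to unique isomorphism.
 So the action of $G = \mathrm{Gal}(K_1/K)$ lifts to~$M_1$.
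 Since~$K$ is tamely closed, $G$ is a $p$-group.

 The tensor products $E_1 \subseteq K'_1$ and~$L_1$ of $E \subseteq K'$ and~$L$ with~$K_1$ over~$K$ are fields.
 Let~$K_1'^+$ and~$V_1^+$ be the unique extensions of~$K'^+$ and~$V^+$.
 Let $R_1 \subseteq E_1$ be the local ring of~$M_1$ at the center of~$K_1'^+$.
 It is $G$-stable and contains~$B$.
 We put $R = R_1^G$.
 Then~$R_1$ is integral over~$R$, and~$G$ permutes the extensions of~$y|_R$ to~$R_1$ transitively.
 The extension induced by the residue map of~$K_1'^+$ is $G$-invariant, so it is the only one.

 \emph{Step 3: acyclicity.}
 For a field $K \subseteq K_2 \subseteq K_1$ we consider the finite \'etale covering
 \[
  \cM_{K_2} = \cM(V \otimes_K E \otimes_K K_2,V^+ \otimes_{K^+} R) \longrightarrow \cM.
 \]
 Let~$x$ be a point of $\Spa(V \otimes_K E \otimes_K K_2,V^+ \otimes_{K^+} R)$ centered at~$y$, and let~$\p$ be the prime of~$V$ below its support.
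 Then $\trdeg(k(x)/k(\p)) \le 1$, and~$k(x)^+$ dominates the valuation ring $V^+/\p$ of~$k(\p)$.
 So~$k(x)^\succ$ has transcendence degree at most one over the residue field of~$V^+$.
 Corollary~\ref{RZ_vanishing}~(iii) gives
 \begin{equation} \label{degree_two}
  H^n(\cM_{K_2,t},\F_p) = 0 \qquad \text{for } n \ge 2.
 \end{equation}

 The ring $V_1 = V \otimes_K K_1$ is normal with fraction field~$L_1$, so it is a localization of~$V_1^+$.
 By Step~2 and~\eqref{integral},
 \[
  \cM_{K_1} = \cM(V_1 \otimes_{K_1} E_1,V_1^+ \otimes_{K_1^+} R_1) = \Spa(N',N).
 \]
 Here~$N$ is a strict local ring of the semistable curve $M_1 \otimes_{K_1^+} V_1^+$ at a point of the closed fiber.
 The ring~$N'$ arises from~$N$ by inverting nonzero elements of~$V_1^+$ and of~$R_1$, which are nonzerodivisors by flatness.
 By Lemma~\ref{semistable} and~\eqref{degree_two}, the space~$\cM_{K_1}$ is acyclic.
 Finally, $K_1/K$ is a tower of cyclic extensions of degree~$p$.
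 Descending this tower with Lemma~\ref{smith} and~\eqref{degree_two}, we find that~$\cM$ is acyclic.
\end{proof}

\section{Change of the base field} \label{sect_field}

Let $(K,K^+) \subseteq (K',K'^+)$ be an extension of $\tau$-closed valued fields; in particular $K^+ = K \cap K'^+$.
We call it \emph{admissible} if either $\tau = t$ and~$K$ is separably closed in~$K'$, or $\tau = \et$ and~$\ell$ is invertible in~$K^+$.
For $\tau = t$ the condition says that $G_{K'} \to G_K$ is surjective.
In this section all rings are discrete.

\begin{theorem} \label{invariance}
 Let $K'/K$ be admissible and let~$X$ be a $K$-scheme which is affine, or separated and of finite type.
 For every sheaf~$\cF$ on $\Spa(X,K^+)_\tau$ the pullback
 \[
  R\Gamma(\Spa(X,K^+)_\tau,\cF) \longrightarrow R\Gamma(\Spa(X_{K'},K'^+)_\tau,\cF)
 \]
 is an isomorphism.
\end{theorem}

We write $D(X,\cF)$ for the cone of this morphism.
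By Corollary~\ref{RZ_vanishing}~(ii), both sides may be computed on the closed fibers.
There are two essential cases:
\begin{enumerate}[(A)]
 \item $\tau = \et$, the fields are algebraically closed, and~$\ell$ is invertible in~$K^+$;
 \item $\tau = t$ and $\ell = p$ is the specialization characteristic.
\end{enumerate}

We first reduce to sheaves of a special kind.
Let $Y = \PP^m_{K^+}$ and let $Z \subseteq Y$ be closed, with closed fiber~$Z_0$.
Let~$X$ be separated and of finite type over~$K$ and let $u \colon X \to Y$ be a $K^+$-morphism.
Then $\Spa(X,K^+) = \Spa(X,Y)$, and we denote by~$\Lambda_Z$ the constant sheaf on the closed subset~$\varphi^{-1}(Z)$.
Applying Corollary~\ref{RZ_vanishing}~(ii) to $\Spec K^+$ and then to~$Y$, we get
\begin{equation} \label{tube}
 R\Gamma(\Spa(X,K^+),\Lambda_Z) = R\Gamma(\varphi^{-1}(Z_0),\Lambda) = R\Gamma(Z_0,R\varphi_*\Lambda).
\end{equation}

\begin{lemma} \label{devissage}
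 In the cases {\rm (A)} and~{\rm (B)}, Theorem~\ref{invariance} holds for $K'/K$ provided that $D(X,\Lambda_Z) = 0$ for all $u \colon X \to Y$ and~$Z$ as above.
\end{lemma}

\begin{proof}
 By~(F1) and the \v{C}ech spectral sequence of an affine covering, we may assume that~$X$ is affine and of finite type, say of dimension~$d$.
 Put $\cX = \Spa(X,K^+)$.
 For~$x$ in the closed fiber, Abhyankar's inequality bounds both $\trdeg(k(x)^\succ/K^\succ)$ and the rational rank of $\Gamma_x/\Gamma_K$ by~$d$.
 In case~(A) an $\ell$-Sylow subgroup of~$I_x$ is~$\Z_\ell^r$ with $r = \dim_{\F_\ell}(\Gamma_x \otimes \F_\ell) \le d$.
 In case~(B) an $\ell$-Sylow subgroup of~$I_x^t$ is trivial.
 The same holds over~$K'$.
 By Corollary~\ref{RZ_vanishing}~(iii), $D(X,\cF)$ is concentrated in degrees $\le 3d$ for all sheaves~$\cF$.
 It also commutes with direct sums.
 By descending induction on the degree, it is enough to show that it vanishes on a family of generators of the category of sheaves.

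 We take the generators~$j_!\Lambda$, where $j \colon \cU = \Spa(B,B^+) \to \cX$ is an object of~$\cX_\tau$ such that $U = \Spec B$ is \'etale over~$X$ and~$B^+$ is the integral closure of $K^+[b_1,\ldots,b_m]$.
 Choose a closed immersion $U \to \A^N_X$, map~$U$ to $Y = \PP^m_{K^+}$ by $(1:b_1:\ldots:b_m)$, and let~$\overline{U}$ be the scheme theoretic closure of~$U$ in $\PP^N_X \times_{K^+} Y$.
 Then~$j$ factors as
 \[
  \cU \overset{\bar{\jmath}}{\longrightarrow} \overline{\cU} = \Spa(\overline{U},K^+) \overset{\pi}{\longrightarrow} \cX
 \]
 with~$\pi$ proper and~$\bar{\jmath}$ an open immersion.
 The complement of~$\cU$ is the union of $\varphi^{-1}(H)$, where $H \subseteq Y$ is the hyperplane at infinity, and the image of the closed immersion $i \colon \Spa(\overline{U} \setminus U,K^+) \to \overline{\cU}$.
 The exact sequence
 \[
  0 \longrightarrow \bar{\jmath}_!\Lambda \longrightarrow \Lambda_Y \longrightarrow \Lambda_H \oplus i_*\Lambda_Y \longrightarrow i_*\Lambda_H \longrightarrow 0
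 \]
 and our hypothesis show that $D(\overline{U},\bar{\jmath}_!\Lambda) = 0$.

 The diagonal copy of~$\cU$ in $\cU \times_\cX \overline{\cU}$ is open and closed.
 Its characteristic function is a section of~$\bar{\jmath}_!\Lambda$ and defines a morphism $j_!\Lambda \to R\pi_*\bar{\jmath}_!\Lambda$.
 Since~$\cU$ belongs to~$\cX_\tau$, each geometric fiber~$\cU_{\bar{x}}$ is a finite sum of copies of~$\bar{x}$, and these are open and closed in~$\overline{\cU}_{\bar{x}}$.
 By Corollary~\ref{fiber_discrete} the morphism is an isomorphism.
 Its construction is compatible with the extension $K'/K$, and the same argument applies over~$K'$.
 Hence $D(X,j_!\Lambda) = D(\overline{U},\bar{\jmath}_!\Lambda) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{invariance}]
 By~(F4) we may assume that~$K$ and~$K'$ are perfect.
 A prime will denote the base change to~$K'$, to~$K'^+$, or to the residue field of~$K'^+$, as appropriate.

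 \emph{Case~{\rm (A)}.}
 By Lemma~\ref{devissage}, \eqref{tube}, and~\eqref{support} we have to show that
 \[
  R\Gamma(Z_0,Ru_*\Lambda) \longrightarrow R\Gamma(Z'_0,Ru'_*\Lambda)
 \]
 is an isomorphism.
 The derived pushforward of~$\Lambda$ along $X \to Y_K$ is constructible and commutes with field extensions (\cite{SGA412}, Th.~finitude, 1.1 and~1.9).
 For constructible complexes, the derived pushforward along $Y_K \to Y$ commutes with flat base change between valuation rings with algebraically closed fraction fields (\cite{HS23}, Theorem~1.7; this goes back to \cite{Hu96}, \S~4.2).
 So~$Ru'_*\Lambda$ is the pullback of~$Ru_*\Lambda$, and we conclude by proper base change for~$Z_0$.

 \emph{The case $\tau = t$ with~$\ell$ invertible in~$K^+$.}
 We may assume that~$\cF$ is supported on the closed fiber.
 Then $\cF = R\nu_*\nu^*\cF$ by~(F3).
 As~$G_K$ has order prime to~$\ell$, the Hochschild-Serre spectral sequence gives
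 \[
  H^n(\Spa(X,K^+)_t,\cF) = H^n(\Spa(X_{\overline{K}},\overline{K}^+)_\et,\nu^*\cF)^{G_K}.
 \]
 Restricting to the closed fiber, we get the same formula over~$K'$.
 The assertion follows from case~(A) and the surjectivity of $G_{K'} \to G_K$.

 \emph{Case~{\rm (B)}.}
 An intermediate field that is algebraically closed in~$K'$ is again perfect and tamely closed.
 The field~$K'$ is the filtered union of those of finite transcendence degree over~$K$, and each of these is reached from~$K$ by finitely many admissible extensions of transcendence degree one.
 The theorem, for all~$X$ and~$\cF$ at once, is transitive in towers and passes to filtered unions by~(F1).
 So we may assume that $\trdeg(K'/K) = 1$.

 By Lemma~\ref{devissage} it suffices to show $D(X,\Lambda_Z) = 0$.
 We fix $Z \subseteq Y$ and use induction on $\dim X$, starting with the empty scheme.
 Let $\pi \colon X_1 \to X$ be proper and an isomorphism over a dense open subset $U \subseteq X$ with dense preimage.
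 Let~$\cG$ be the extension by zero of the restriction of~$\Lambda_Z$ to $\Spa(U,K^+)$.
 Corollary~\ref{fiber_discrete} shows that $\cG = R\pi_*\pi^*\cG$, over~$K$ as well as over~$K'$.
 Together with the induction hypothesis for the complements of~$U$ in~$X$ and in~$X_1$, this gives
 \begin{equation} \label{birational}
  D(X,\Lambda_Z) = D(X,\cG) = D(X_1,\pi^*\cG) = D(X_1,\Lambda_Z).
 \end{equation}
 By~(F4) we can take~$X$ reduced.
 Passing to the irreducible components by~\eqref{birational} and then to an affine covering, we may assume that~$X$ is integral and affine.

 Let~$\eta$ be the generic point of~$X$ and let~$Y_i$ run through the $\eta$-modifications of~$Y$.
 Let~$X_i$ be the reduced closure of~$\eta$ in $X \times_Y Y_i$.
 It is proper and birational over~$X$ and affine over~$Y_i$.
 We write $\varphi_i \colon \Spa(X_i,K^+) \to Y_i$ for the center map and $Z_i \subseteq Y_i$ for the preimage of~$Z_0$.
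 By~\eqref{birational} and Corollary~\ref{RZ_vanishing}~(ii), it suffices to show that the right vertical arrow in
 \[
  \begin{tikzcd}
   \colim_i H^n(Z_i,\F_p)  \ar[r] \ar[d] & \colim_i H^n(Z_i,R\varphi_{i*}\F_p) \ar[d] \\
   \colim_i H^n(Z'_i,\F_p) \ar[r]        & \colim_i H^n(Z'_i,R\varphi'_{i*}\F_p)
  \end{tikzcd}
 \]
 is bijective for all~$n$.
 The left vertical arrow is bijective by proper base change, because~$Z_i$ is proper over the separably closed residue field of~$K^+$.

 For the lower arrow we compute limit stalks.
 Take a compatible family of geometric points of the~$Z'_i$ and let $y_i \in Y_i$ be their images.
 By~\eqref{temkin} for $\eta \to Y$, the ring $V^+ = \colim \cO_{Y_i,y_i}$ is a valuation ring of~$K(X)$, and it dominates~$K^+$.
 The scheme $X_i \times_{Y_i} \Spec \cO_{Y_i,y_i}$ is the spectrum of a subring of~$K(X)$.
 The union~$V$ of these subrings contains~$V^+$ and~$K$.
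 By~(F1) the limit stalk of $(R^b\varphi'_{i*}\F_p)$ is
 \[
  H^b(\cM(V \otimes_K K',V^+ \otimes_{K^+} K'^+)_t,\F_p).
 \]
 By Proposition~\ref{local_acyclicity} this is~$\F_p$ for $b = 0$ and zero for $b>0$.
 Lemma~\ref{limit_stalks} and the hypercohomology spectral sequences show that the lower arrow is bijective.
 The same argument with $K' = K$ applies to the upper arrow.
\end{proof}

\section{Comparison with discretely ringed spaces} \label{sect_topology}

\subsection{Forgetting the topology}

Let $(A,A^+)$ be a Huber pair as in Section~\ref{sect_setup}, not necessarily complete, and let~$A^\delta$ be the ring~$A$ with the discrete topology.
We consider the morphism
\[
 \iota \colon \cX = \Spa(A,A^+) \longrightarrow \cX^\delta = \Spa(A^\delta,A^+).
\]
It is a topological embedding, and $k(\iota(x))$ is dense in~$k(x)$ for every $x \in \cX$.
Since \'etale morphisms are locally of finite type, we can pull them back along~$\iota$.
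We obtain a morphism of sites $\cX_\tau \to \cX^\delta_\tau$.
By the construction of the fiber product, $\cX \times_{\cX^\delta} \cV \to \cV$ is again a topological embedding with dense residue field extensions for every \'etale $\cV \to \cX^\delta$.

\begin{lemma} \label{embedding}
 For every sheaf~$\cF$ on~$\cX_\tau$ the morphism $\iota^*R\iota_*\cF \to \cF$ is an isomorphism.
\end{lemma}

\begin{proof}
 It suffices to show that the pullbacks of the $\tau$-neighborhoods of~$\bar{x}$ in~$\cX^\delta$ are cofinal among its $\tau$-neighborhoods in~$\cX$.
 Let~$\cU$ be one of the latter.
 By \cite{Hu96}, Corollary~1.7.3~(iii), after shrinking~$\cU$ we have $\cU = \Spa(B,B^+)$, where $(A,A^+) \to (B,B^+)$ is of algebraically finite type and $A \to B$ is \'etale.
 Then $\cV = \Spa(B^\delta,B^+)$ is \'etale over~$\cX^\delta$ with pullback~$\cU$.
 It is tame at the marked point if~$\cU$ is, by the density of the residue fields.
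 As the tame locus is open, we can shrink~$\cV$ to a $\tau$-neighborhood whose pullback maps to~$\cU$.
 Finally, two morphisms of neighborhoods $\cX \times_{\cX^\delta} \cV \to \cU$ agree on an open subset containing the marked point, hence after shrinking~$\cV$.
\end{proof}

\begin{lemma} \label{tate}
 Suppose that~$A$ is a Tate ring with pseudouniformizer~$\varpi$.
 If~$\cG$ is a sheaf on~$\cX^\delta_\tau$ supported on the closed subset $\{|\varpi|<1\}$, then
 \[
  R\Gamma(\cX^\delta,\cG) = R\Gamma(\cX,\iota^*\cG).
 \]
\end{lemma}

\begin{proof}
 The cone of $\cG \to R\iota_*\iota^*\cG$ is supported on $\{|\varpi|<1\}$, and its stalks at the points of~$\cX$ vanish by Lemma~\ref{embedding}.
 By Corollary~\ref{RZ_vanishing}~(i) it remains to show that a Riemann-Zariski point~$x$ with $|\varpi(x)|<1$ lies in~$\cX$.
 The field~$k(x)$ is generated as a ring by~$k(x)^+$ and $A = A^+[1/\varpi]$, so $k(x) = k(x)^+[1/\varpi]$.
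 Hence the powers of $|\varpi(x)|$ are cofinal in~$\Gamma_x$.
 Since $\varpi^nA^+$ is open for all~$n$, the valuation~$x$ is continuous.
\end{proof}

\subsection{Proper spaces over a field}

\begin{proposition} \label{over_field}
 Let $(K,K^+)$ be a $\tau$-closed affinoid field, either discrete or complete and analytic.
 Let~$\cX$ be a proper adic space over $\Spa(K,K^+)$ and~$\cF$ a sheaf on~$\cX_\tau$.
 \begin{enumerate}[\rm (i)]
  \item The cohomology of~$\cF$ on~$\cX$ equals its cohomology on the closed fiber.
  \item Let $(K,K^+) \to (K',K'^+)$ be a continuous admissible extension of such fields.
  Then $R\Gamma(\cX,\cF) = R\Gamma(\cX_{K'},\cF)$.
 \end{enumerate}
\end{proposition}

\begin{proof}
 If the fields are discrete, then $\cX = \Spa(X,K^+)$ with~$X$ proper over~$K$, and we apply Corollary~\ref{RZ_vanishing}~(ii) and Theorem~\ref{invariance}.

 Suppose that~$K$ is analytic, with pseudouniformizer~$\varpi$.
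 Then~$K'$ is analytic as well.
 Cover~$\cX$ by finitely many affinoids $\cU = \Spa(A,A^+)$ with~$A$ topologically of finite type over~$K$.
 Let~$A^c$ be the integral closure of $K^+ + A^{\circ\circ}$ in~$A$.
 Then $\cU^c = \Spa(A,A^c)$ is Huber's universal compactification of~$\cU$: it is proper over $\Spa(K,K^+)$, and $\cU \to \cX$ extends to~$\cU^c$ (\cite{Hu96}, Theorem~5.1.5 and its proof).
 A point of~$\cU^c$ is determined by its rank one generalization, which lies in~$\cU$, and by a valuation ring of their common completed residue field.
 So $\cU^c \to \cX$ is injective and preserves completed residue fields.
 It is closed because~$\cU^c$ is proper and~$\cX$ is separated.
 The same holds over~$K'$, as $(\cU^c)_{K'} = (\cU_{K'})^c$.
 Now~$\cF$ has a finite filtration each of whose graded pieces is supported on the image of one of the~$\cU^c$.
 By~(F4) we may therefore assume that $\cX = \Spa(A,A^c)$.

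 The space $\cX^\delta$ is pro-open in $\cY = \Spa(A^\delta,K^+)$.
 For $a \in A^{\circ\circ}$ we have $a^n/\varpi \in A^c$ for large~$n$, and therefore
 \[
  T := \{x \in \cX^\delta \mid |\varpi(x)|<1\} = \{x \in \cY \mid |a(x)|<1 \text{ for all } a \in A^{\circ\circ}\}.
 \]
 So~$T$ is closed in~$\cY$.
 By~(F1) its $\tau$-topos is the same whether we view it in~$\cX^\delta$ or in~$\cY$.
 The sheaf $\cG = \iota_*\cF$ is supported on~$T$, and we regard it as a sheaf on~$\cY$.
 Lemmas~\ref{embedding} and~\ref{tate} give $\iota^*\cG = \cF$ and
 \[
  R\Gamma(\cX,\cF) = R\Gamma(\cY,\cG).
 \]
 Lemma~\ref{tate} also applies to the restriction of~$\cG$ to the closed fiber.
 Thus~(i) follows from Corollary~\ref{RZ_vanishing}~(ii) for~$\cY$.
 Next, $\cX_{K'} = \Spa(B,B^+)$, where $B = A \otimes_K K'$ is the uncompleted tensor product and~$B^+$ is the integral closure of $A^c \otimes_{K^+} K'^+$.
 The subset $\{|\varpi|<1\}$ of $\Spa(B^\delta,B^+)$ is the preimage of~$T$ in $\Spa(B^\delta,K'^+)$.
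 So Lemma~\ref{tate} gives
 \[
  R\Gamma(\cX_{K'},\cF) = R\Gamma(\Spa(B^\delta,K'^+),\cG),
 \]
 and~(ii) follows from Theorem~\ref{invariance} for the affine scheme $\Spec A$.

 It remains to prove~(ii) when~$K$ is discrete and~$K'$ is analytic, with pseudouniformizer~$\varpi$.
 Write $\cX = \Spa(X,K^+)$.
 By Theorem~\ref{invariance} and~(i), we have to compare the closed fiber of the discretely ringed space $\Spa(X_{K'},K'^+)$ with the closed fiber of~$\cX_{K'}$.
 By Nagata's theorem, $X_{K'}$ is the generic fiber of a proper flat $K'^+$-scheme~$Y$.
 An affine open $\Spec A_0 \subseteq Y$ defines the open subspace $\Spa(A_0[1/\varpi]^\delta,A_0)$ of $\Spa(X_{K'},K'^+)$.
 Its preimage in~$\cX_{K'}$ is the adic spectrum of the same pair with the $\varpi$-adic topology on~$A_0$.
 We conclude by Lemma~\ref{tate} and the \v{C}ech spectral sequence of an affine covering of~$Y$.
\end{proof}

\subsection{Neighborhoods of the non-analytic locus}

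The non-analytic points of an adic space~$\cX$ form a closed subset~$\cX_\na$.

\begin{proposition} \label{nonanalytic}
 Let $f \colon \cX \to \cS$ be a proper morphism of adic spaces with~$\cS$ affinoid, and let~$\cF$ be a sheaf on~$\cX_\tau$ whose stalks vanish on~$\cX_\na$.
 Then every class in $H^n(\cX,\cF)$ vanishes on the preimage of an open neighborhood of~$\cS_\na$.
\end{proposition}

\begin{proof}
 For a quasicompact open $\cU \subseteq \cX$ we put
 \[
  h^n(\cU) = \colim_\cW H^n(\cW,\cF),
 \]
 where~$\cW$ runs through the quasicompact open neighborhoods of~$\cU_\na$ in~$\cU$.
 Their intersection~$\cU^\natural$ is the set of generalizations of points of~$\cU_\na$.
 The morphism~$f$ is closed, and $\cX_\na = f^{-1}(\cS_\na)$ since~$f$ is adic.
 It is therefore enough to show that $h^n(\cX) = 0$.

 For an analytic point~$x$ of an affinoid $\cU = \Spa(A,A^+)$ the following are equivalent:
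 \begin{enumerate}[(a)]
  \item $x \in \cU^\natural$;
  \item $|ta(x)| \le 1$ for all $t \in A^{\circ\circ}$ and $a \in A$;
  \item $A$ maps to the ring~$k(x)^\circ$ of power-bounded elements.
 \end{enumerate}
 Indeed, the rational subsets $\{|ta| \le 1\}$ contain~$\cU_\na$, so (a) implies~(b).
 Applying~(b) to the powers of~$a$ and to some~$t$ with $t(x) \ne 0$ gives~(c).
 If~(c) holds, then $A \to k(x)^\circ/k(x)^{\circ\circ}$ and the valuation ring $k(x)^+/k(x)^{\circ\circ}$ define a non-analytic horizontal specialization of~$x$.

 We claim that $\cU^\natural \cap \cV^\natural = (\cU \cap \cV)^\natural$ for quasicompact opens $\cU,\cV \subseteq \cX$.
 We may take~$\cU$ and~$\cV$ affinoid.
 Let $x \in \cU^\natural \cap \cV^\natural$ be analytic.
 Its image under the diagonal satisfies~(c) in the affinoid $\cU \times_\cS \cV$, so it has a non-analytic specialization there.
 This specialization lies on the diagonal because~$f$ is separated, which proves the claim.
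 By compactness of the constructible topology, every neighborhood of $(\cU \cap \cV)_\na$ now contains the intersection of a neighborhood of~$\cU_\na$ with one of~$\cV_\na$.
 Hence the groups~$h^n$ satisfy Mayer-Vietoris.
 It suffices to prove their vanishing on affinoids: it then follows for finite unions of rational subsets of an affinoid, and then for all quasicompact opens.

 So let~$\cU$ be affinoid.
 By~(b) the affinoid neighborhoods~$\cW$ of~$\cU_\na$ are cofinal.
 We define a discrete Huber pair and an ideal of~$B^+$ by
 \[
  (B,B^+) = \colim_\cW (\cO(\cW),\cO^+(\cW)), \qquad J = \colim_\cW \cO(\cW)^{\circ\circ}.
 \]
 The ring~$B^+$ is henselian along~$J$, because the~$\cO(\cW)$ are complete.
 Moreover, $J$ is an ideal of~$B$: for $t \in \cO(\cW)^{\circ\circ}$ and $a \in \cO(\cW)$, the element $(ta)^2 = t \cdot ta^2$ is topologically nilpotent on the neighborhood $\{|ta^2| \le 1\}$ of~$\cU_\na$.
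 By~(F1), the colimit of the Leray spectral sequences of the morphisms $\iota_\cW \colon \cW \to \cW^\delta$ has the form
 \[
  H^a(\Spa(B,B^+),\cG^b) \Longrightarrow h^{a+b}(\cU),
 \]
 where~$\cG^b$ is the colimit of the pullbacks of the sheaves $R^b\iota_{\cW*}\cF$.
 A point of $\Spa(B,B^+)$ whose support contains~$J$ induces a valuation with open support on each~$\cO(\cW)$, that is, a point of~$\cW_\na$.
 By Lemma~\ref{embedding} the stalk of~$\cG^b$ at such a point is zero.
 Proposition~\ref{henselian} with $X = \Spec B$ shows that all terms of the spectral sequence vanish.
\end{proof}

\section{The proper base change theorem} \label{sect_bc}

\begin{theorem} \label{fiber}
 Let $f \colon \cX \to \cS$ be a proper morphism of pseudoadic spaces and~$\cF$ a torsion sheaf on~$\cX_\tau$.
 For every $s \in \cS$ the natural morphism
 \[
  (Rf_*\cF)_{\bar{s}} \longrightarrow R\Gamma(\cX_{\bar{s}},\cF)
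 \]
 is an isomorphism.
\end{theorem}

\begin{proof}
 As before we take~$\cF$ to be a sheaf of $\Lambda$-modules.
 Suppose first that~$\cX$ and~$\cS$ are adic spaces.
 If~$s$ is analytic, the assertion follows from~(F2) and Proposition~\ref{over_field}~(i).
 Let~$s$ be non-analytic and assume, as we may, that $\cS = \Spa(R,R^+)$.
 The open ideal $R^{\circ\circ}R$ cuts out discretely ringed closed subspaces of~$\cS$ and~$\cX$ with underlying sets~$\cS_\na$ and~$\cX_\na$.
 For the sheaf $\cF|_{\cX_\na}$ the assertion thus follows from~(F4) and Corollary~\ref{fiber_discrete}.
 For the kernel of $\cF \to \cF|_{\cX_\na}$ the right hand side is zero.
 So is the left hand side, by Proposition~\ref{nonanalytic} applied over the affinoid $\tau$-neighborhoods of~$\bar{s}$.
 This proves the theorem for adic spaces, and it extends to bounded below complexes.

 In general we work locally on~$\cS$ and choose a proper morphism $\bar{f} \colon \overline{\cX} \to \underline{\cS}$ as in Section~\ref{sect_setup}.
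 Let $\kappa \colon \cX \to \overline{\cX}$ and $\kappa_\cS \colon \cS \to \underline{\cS}$ be the natural morphisms.
 By the openness of the tame locus, the $\tau$-neighborhoods of a geometric point of~$\cX$ that come from~$\overline{\cX}$ are cofinal.
 Hence $\kappa^*R\kappa_*$ is the identity, and likewise for~$\kappa_\cS$.
 As~$|\cX|$ is closed in $\bar{f}^{-1}(|\cS|)$, the restriction of $R\kappa_*\cF$ to the latter set is the extension of~$\cF$ by zero.
 Therefore
 \[
  (Rf_*\cF)_{\bar{s}} = (R\bar{f}_*R\kappa_*\cF)_{\bar{s}} = R\Gamma(\overline{\cX}_{\bar{s}},R\kappa_*\cF) = R\Gamma(\cX_{\bar{s}},\cF). \qedhere
 \]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{formula} and~\ref{etale}]
 By Theorem~\ref{fiber} for~$f$ and~$f'$, the stalk of~\eqref{bc} at~$\bar{s}'$ is the pullback
 \begin{equation} \label{stalk}
  R\Gamma(\cX_{\bar{s}},\cF) \longrightarrow R\Gamma(\cX_{\bar{s}} \times_{\bar{s}} \bar{s}',\cF).
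 \end{equation}
 Let $K \subseteq K'$ be the fields of~$\bar{s}$ and~$\bar{s}'$.
 The space~$\cX_{\bar{s}}$ is a closed subset of the proper adic space~$\overline{\cX}_K$, and we extend~$\cF|_{\cX_{\bar{s}}}$ by zero.
 By Proposition~\ref{over_field}~(i), the morphism~\eqref{stalk} becomes $R\Gamma(\overline{\cX}_K,\cF) \to R\Gamma(\overline{\cX}_{K'},\cF)$.

 For $\tau = t$, the field~$K_1$ of Theorem~\ref{formula} is tamely closed and $G_{K'} \to G_{K_1}$ is surjective.
 So $K'/K_1$ is admissible, and Proposition~\ref{over_field} identifies the target with $R\Gamma(\cX \times_\cS s_1,\cF)$.
 This is Theorem~\ref{formula}.

 For $\tau = \et$ and~$\ell$ invertible in~$K^+$, the extension $K'/K$ itself is admissible, and~\eqref{stalk} is an isomorphism.
 If~$g$ is a locally closed immersion, then $\bar{s}' = \bar{s}$ and~\eqref{stalk} is the identity.
 This proves Theorem~\ref{etale}.
\end{proof}

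\begin{proof}[Proof of Theorem~\ref{main}]
 If $P_{s'} \to P_s$ is surjective, then $K_1 = K$, so~(i) is a special case of Theorem~\ref{formula}.

 For~(ii) we spread out the example in the introduction of \cite{Hue25}.
 Let $\Spa(R,R^+)$ be an affinoid neighborhood of~$s$ in~$\underline{\cS}$.
 The field $k = \Frac(R/\supp s)$ is dense in~$k(s)$, so its wild inertia group is~$P_s$.
 Choose a finite Galois extension of~$k$, say of degree~$n$, in whose Galois group the image~$H'$ of~$P_{s'}$ is strictly smaller than the image~$H$ of~$P_s$.
 After scaling a primitive element, its minimal polynomial lifts to a monic polynomial $h \in R[T]$.
 Let~$f$ be the finite morphism defined by $R[T]/(h)$.
 The points of~$\cX_{\bar{s}}$ correspond to the orbits of~$P_s$ on the roots of~$h$, and those of~$\cX'_{\bar{s}'}$ to the orbits of~$P_{s'}$.
 By Theorem~\ref{fiber}, the stalks of $g^*f_*\Z/\ell$ and $f'_*\Z/\ell$ at~$\bar{s}'$ have the dimensions $n/|H|$ and $n/|H'|$.
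 These are different.
\end{proof}

\begin{example}
 The projection $g \colon \A^1_{(K,K^+)} \to \Spa(K,K^+)$ is mentioned in \cite{Hue25} as a test case for any condition on~$g$.
 Tame proper base change holds along~$g$ if and only if the wild inertia group of~$K$ is trivial.
 Indeed, in that case the wild inertia groups of all coarsenings of the valuation are trivial too, and Theorem~\ref{main}~(i) applies at every point.
 Otherwise the affine line has a point whose residue field is a finite separable wild extension of~$K$, and Theorem~\ref{main}~(ii) applies at this point.
\end{example}

\end{document}
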